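\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Localization for arbitrary random branching]{Spectral and Dynamical Localization for Radial Trees With Arbitrary Random Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Anderson localization for the Laplacian on radial trees whose branching numbers are i.i.d.\ with any non-degenerate law, without a moment condition. Dynamical localization holds exponentially in expectation away from zero energy. It also holds almost surely with no energy cutoff, with a bound $\exp(-n^{1/2-o(1)})$ whose exponent is optimal. The method applies as well to the Anderson model on $\Z$ with any non-degenerate single-site law.
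\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to establish localization on radial trees for every non-degenerate law of the branching numbers, and to control the dynamics at all energies. Let $\Gamma$ be a tree with root $o$ in which each vertex of generation $n$ has $b_n\in\N=\{1,2,\dots\}$ children. Let $\Delta$ be its Laplace (adjacency) operator, cf.\ \eqref{lap}. We write $\chi_n$ for the projection onto generation $n$, and $I_\eps:=\{E\in\R:|E|\ge\eps\}$.

\begin{theorem}\label{main}
Let $\{b_n\}_{n\ge0}$ be i.i.d.\ $\N$-valued random variables that are not almost surely constant. Then $\Delta$ is almost surely essentially self-adjoint, and the following assertions hold.

\textup{(i)} Almost surely, $\ell^2(\Gamma)$ has an orthonormal basis of eigenfunctions $f$ of $\Delta$, each obeying $\|\chi_nf\|\le C_fe^{-c_fn}$ with $c_f>0$.

\textup{(ii)} For every $\eps>0$ there are $C,c>0$ such that, for all $m,n$,
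\[
\EE\sup_{t\in\R}\|\chi_ne^{-it\Delta}\mathbf 1_{I_\eps}(\Delta)\chi_m\|\le Ce^{-c|n-m|}.
\]

\textup{(iii)} Almost surely, for every $m$ and $\delta>0$ there is a random $C<\infty$ such that
\[
\sup_{t\in\R}\|\chi_ne^{-it\Delta}\chi_m\|\le C\exp(-n^{1/2-\delta}),\quad n\in\N.
\]

\textup{(iv)} If $\EE\log^2b_0<\infty$, then almost surely
\[
\sup_{t\in\R}\|\chi_ne^{-it\Delta}\delta_o\|=\exp(-n^{1/2+o(1)}),\quad n\to\infty.
\]

\textup{(v)} If $\EE\log b_0<\infty$, the basis in \textup{(i)} can be chosen so that
\[
\lim_{n\to\infty}\tfrac1n\log\|(\chi_n+\chi_{n+1})f\|_\infty=-L(E)-\tfrac12\EE\log b_0,
\]
where $E$ is the eigenvalue of $f$ and $L$ is the Lyapunov exponent \eqref{lyap}. If $\EE\log b_0=\infty$, the same holds with limit $-\infty$.
\end{theorem}

Non-degeneracy is necessary, since constant branching gives absolutely continuous spectrum. By (iii), almost surely all position moments of a finitely supported initial state are bounded in time. By (iv), the cutoff in (ii) cannot be removed and the exponent in (iii) cannot be raised, even for two-point laws. We do not determine the exact exponent when $\EE\log^2b_0=\infty$.

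Away from zero energy, the $b_n$ need not have the same law.

\begin{theorem}\label{nonstat}
For independent branching numbers satisfying Hypothesis \ref{hyp}, assertions \textup{(i)} and \textup{(ii)} remain true, except that no decay is claimed for eigenfunctions with eigenvalue $0$.
\end{theorem}

The proof also removes all moment conditions from the one-dimensional Anderson model.

\begin{theorem}\label{anderson}
Let $(\mathcal Hu)(n)=u(n-1)+u(n+1)+v_nu(n)$ in $\ell^2(\Z)$, with independent real $v_n$. Suppose that, for some $\rho>0$ and all $n$,
\[
\PP(\rho\le|v_n-v_n'|\le1/\rho)\ge\rho,
\]
where $v_n'$ is an independent copy of $v_n$. \textup(Every non-degenerate i.i.d.\ potential qualifies.\textup) Then, with the supremum taken over Borel functions,
\[
\EE\sup_{|g|\le1}|\langle\delta_n,g(\mathcal H)\delta_m\rangle|\le Ce^{-c|n-m|}
\]
for some $C,c>0$. In particular, $\mathcal H$ almost surely has pure point spectrum with exponentially decaying eigenfunctions.
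\end{theorem}

Damanik and Sukhtaiev \cite{DS}, motivated by Hislop and Post \cite{HP}, proved (i) for i.i.d.\ $b_n\in\{2,\dots,d\}$, with pointwise decay rate at least $L(E)+\frac12\log2$. Damanik, Fillman and Sukhtaiev \cite{DFS} added almost sure dynamical localization on compact intervals avoiding the exceptional energy, again for bounded branching. The exceptional energy is $0$, where the Lyapunov exponent vanishes and the density of states has Dyson's singularity \cite{KV}. Assertions (iii) and (iv) include this energy, so they go beyond \cite{DFS} already for bounded laws. They contrast with the logarithmic growth of \emph{disorder-averaged} moments that Markovi\'c and Schulz-Baldes \cite{MS} proved for finite random hopping chains.

For the Anderson model with a singular law, Carmona, Klein and Martinelli \cite{CKM} proved localization when $\EE|v_0|^\delta<\infty$ for some $\delta>0$; see \cite{Ra} for Jacobi matrices under conditions of this kind. Hurtado \cite{Hu} obtained spectral localization when $\EE(\log^+|v_0|)^p<\infty$ for some $p>11$. Exponential decay in expectation is due to Ge and Zhao \cite{GZ} for bounded potentials, and to Pastur and Shamis \cite{PS} under the condition of \cite{CKM}. Gorodetski and Kleptsyn \cite{GK} treated bounded non-stationary potentials.

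Without moments the Lyapunov exponent need not be finite, and there is no exponential bound on the energy derivative of a transfer matrix. We work instead with the product of the two off-diagonal entries of the transfer matrix, which is a cross ratio. Section \ref{s3} shows that it is exponentially large at a fixed energy, by a variant of Gou\"ezel's pivoting technique \cite{Go} (see also \cite{Pe}). Section \ref{s4} shows that an eigenvector which is large at two distant sites makes this product small on a long interval, at an energy determined by a disjoint interval. Testing one interval at energies supplied by an independent one is a familiar way to exclude double resonances \cite{BS,BDF,JZ}. Here the comparison of energies is scale invariant, so the size of the coefficients never enters. Section \ref{s5} treats the Anderson model.

\section{The Laplacian on Radial Trees With Unbounded Branching}

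Let $\cV_n$ be the set of vertices of generation $n\in\Z^+=\{0,1,\dots\}$. On finitely supported functions put
\begin{equation}\label{lap}
(\Delta f)(v):=\sum_{u\sim v}f(u).
\end{equation}
Set $a_n:=\sqrt{b_n}$ and $a_{-1}:=1$. For an interval $\Lambda\subset\Z^+$, let $J_\Lambda$ be the restriction to $\Lambda$ of the Jacobi matrix
\[
(Ju)(n):=a_{n-1}u(n-1)+a_nu(n+1),
\]
and let $J_N:=J_{[N,\infty)}$. Closures are denoted by the same symbols.

\begin{hypothesis}\label{hyp}
The $b_n$ are independent. There are $d\in\N$, $\rho>0$ and integers $1\le p_n<q_n\le d$ with $\PP(b_n=p_n)\ge\rho$ and $\PP(b_n=q_n)\ge\rho$ for all $n$.
\end{hypothesis}

Every non-degenerate i.i.d.\ sequence satisfies this hypothesis, and we assume it through Section \ref{s4}. It implies that $\sum a_n^{-1}=\infty$ almost surely. The following decomposition is well known, cf.\ \cite{Br}; we check that it does not require boundedness.

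\begin{theorem}\label{dec}
If $\sum a_n^{-1}=\infty$, then $\Delta$ and all $J_N$ are essentially self-adjoint, and $\Delta$ is an orthogonal sum of copies of the $J_N$. In a copy of $J_N$, the vector $\delta_n$ corresponds to a function $e_n$ supported in $\cV_n$, and
\begin{equation}\label{sup}
\|e_n\|_\infty=(b_N\cdots b_{n-1})^{-1/2}\|e_N\|_\infty.
\end{equation}
There is one copy of $J_0$, and for it $e_0=\delta_o$.
\end{theorem}

\begin{proof}
Define isometries $\cU_n:\ell^2(\cV_n)\to\ell^2(\cV_{n+1})$ by $(\cU_nf)(v)=f(\text{parent of }v)/a_n$, and let $\cU_{-1}:=0$. On $\ell^2(\cV_n)$ we have $\Delta=a_n\cU_n+a_{n-1}\cU_{n-1}^*$. For each $N$, let $e_N$ run through an orthonormal basis of $\ker\cU_{N-1}^*\subset\ell^2(\cV_N)$, and put $e_{n+1}=\cU_ne_n$ for $n\ge N$. These vectors are orthonormal and span the finitely supported functions. On each chain $\{e_n\}_{n\ge N}$, $\Delta$ acts as $J_N$. Carleman's criterion gives essential self-adjointness of each $J_N$, and hence of the sum.
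\end{proof}

\section{Transfer Matrices at a Fixed Energy}\label{s3}

If $Ju=Eu$, then $\vec u_n:=(u(n+1),a_nu(n))^\top$ satisfies $\vec u_n=A_n\vec u_{n-1}$, where
\[
A_n:=D(b_n)W,\qquad D(b):=\begin{bmatrix}b^{-1/2}&0\\0&b^{1/2}\end{bmatrix},\qquad W:=\begin{bmatrix}E&-1\\1&0\end{bmatrix}.
\]
For $M\in\SL(2,\R)$ put $F(M):=M_{12}M_{21}$. For $\Lambda=(j,k]$ put
\[
M_\Lambda(E):=A_k\cdots A_{j+1},\qquad F_\Lambda:=F(M_\Lambda),\qquad P_\Lambda(E):=\det(E-J_\Lambda),
\]
with $P_\emptyset=1$. Each entry of $M_\Lambda$ is a constant multiple of some $P_{\Lambda'}$ with $\Lambda'\subset\Lambda$, and
\begin{equation}\label{Fdet}
F_{(j,k]}=-\frac{P_{(j,k-1]}\,P_{(j+1,k]}}{b_{j+1}\cdots b_{k-1}}.
\end{equation}

Matrices act by M\"obius maps on the hyperbolic plane and on its boundary circle $\R\cup\{\infty\}$. An \emph{arc} is a closed, proper, non-degenerate arc of this circle, and its \emph{geodesic} is the one joining its endpoints. Given arcs $U,V$, we say that $h\in\SL(2,\R)$ has \emph{type} $(U,V,R)$ if the arc $\overline{h(U^c)}$ lies in the interior of $V$, and the geodesics of these two arcs are at distance at least $R$. In that case $h^{-1}(V^c)\subset U$.

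\begin{lemma}\label{pivot}
Let $M=G_N(\phi_N^+h_N\phi_N^-)G_{N-1}\cdots G_1(\phi_1^+h_1\phi_1^-)G_0$ in $\SL(2,\R)$, where the $G_i,h_i$ are deterministic and the $2N$ matrices $\phi_i^\pm$ are independent. Suppose that $h_i$ has type $(U_i,V_i,R)$ and that, for every point $x$ of the circle,
\[
\PP(x\in\phi_i^+V_i)\le2^{-17},\qquad\PP(\phi_i^-x\in U_i)\le2^{-17}.
\]
Then $|F(M)|\ge\sinh^2(RN/8)$ with probability at least $1-3\cdot2^{-N}$.
\end{lemma}

\begin{proof}
For $i<j$ let $C_{ij}=\phi_j^-K\phi_i^+$ be the part of the product strictly between $h_j$ and $h_i$. Write $i\prec j$ if $C_{ij}V_i\cap U_j=\emptyset$. Given $K$, the arcs $K\phi_i^+V_i$ and $(\phi_j^-)^{-1}U_j$ are independent. Two arcs meet only if the initial point of one lies in the other. Hence $i\not\prec j$ has probability at most $2^{-16}$, conditionally on all factors other than $\phi_i^+$ and $\phi_j^-$.

Process $j=1,\dots,N$ using a stack. If the stack is empty, or if its top element $i$ satisfies $i\prec j$, put $j$ on top. Otherwise discard both $i$ and $j$. There are at most $2^N$ sequences of decisions, and each determines the discarded pairs. Once $(i,j)$ is discarded, no index in $[i,j]$ is used again. So the event $i\not\prec j$ does not involve $\phi_{i'}^+$ or $\phi_{j'}^-$ for any pair $(i',j')$ discarded later. By successive conditioning, a given sequence with $k$ discarded pairs has probability at most $2^{-16k}$. Thus, outside an event of probability at most $2^{-N}$, we have $k<N/4$ and the final stack has more than $N/2$ elements.

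Write $M=K_ih_iK_i'$. Given the factors to the right of $\phi_i^-$, the event $K_i'\{0,\infty\}\cap U_i\neq\emptyset$ has probability at most $2^{-16}$. The probability that it occurs for at least $N/8$ indices is therefore at most $2^N2^{-2N}$. The same bound holds for the events $\{0,\infty\}\cap K_iV_i\ne\emptyset$. Delete indices of these two kinds from the stack. The relation $\prec$ is transitive, because $h_j(U_j^c)\subset V_j$. So, with the stated probability, a chain $i_1\prec\dots\prec i_s$ with $s>N/4$ remains.

Put $X_t:=K_{i_t}\overline{h_{i_t}(U_{i_t}^c)}$ and $Y_t:=K_{i_t}V_{i_t}$. Then
\[
M\{0,\infty\}\subset X_1\subset Y_1\subset X_2\subset\dots\subset Y_s,\qquad0,\infty\notin Y_s.
\]
A path from the imaginary axis to its image under $M$ crosses the geodesics of all these arcs. The distance $\varrho$ between the axis and its image is thus at least $sR$. Finally, $\cosh\varrho=|M_{11}M_{22}+M_{12}M_{21}|\le1+2|F(M)|$.
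\end{proof}

\begin{theorem}\label{boot}
There is $T_0=T_0(d)>1$ with the following property. Let $E\in\R$, $\ell\in\N$, $T\ge T_0$ and $\theta>0$. Suppose that $\PP(|F_\Lambda(E)|\ge T)\ge\theta$ whenever $|\Lambda|=\ell$. Then, for every finite interval $\Lambda$,
\[
\PP\big(|F_\Lambda(E)|\le T^{c|\Lambda|/\ell}\big)\le Ce^{-c|\Lambda|/\ell},
\]
where $C,c>0$ depend only on $d,\rho,\theta$.
\end{theorem}

\begin{proof}
Let $\eta=\eta(d)\le1/(4d)$ be small enough for Step 2, and put $T_0:=\eta^{-4}$.

\textbf{Step 1.} Suppose that $g\in\SL(2,\R)$ and $|F(g)|\ge T$. No entry of $g$ vanishes. With $\xi=g_{21}/g_{11}$ and $\zeta=-g_{12}/g_{11}$, we have
\[
\Big(\frac1{\xi g(x)}-1\Big)\Big(1-\frac x\zeta\Big)=\frac1{F(g)}.
\]
Since $\log(\eta^2T)\ge\frac12\log T$, the matrix $g$ has type $(U,V,\frac12\log T)$, where
\begin{equation}\label{arcs}
U=\zeta[1-\eta,1+\eta],\qquad V=\{x:1/x\in\xi[1-\eta,1+\eta]\}.
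\end{equation}

\textbf{Step 2.} Let $U,V$ be as in \eqref{arcs}, with arbitrary real $\xi,\zeta\ne0$. Take integers $p<q$ and $p'<q'$ in $[1,d]$, and consider the four maps
\[
w=D(b')WD(b):\ x\mapsto(E-b/x)/b',\qquad b\in\{p,q\},\ b'\in\{p',q'\}.
\]
We claim that for two of them, $w^0$ and $w^1$, the arcs $w^0V,w^1V,U$ are pairwise disjoint.

For fixed $b'$ the two images of $V$ are disjoint. So we may assume that for each $b'$ some choice $b=\beta(b')$ gives an image meeting $U$. Then
\[
|E-\beta(b')\xi-b'\zeta|\le d\eta(|\xi|+|\zeta|),\qquad b'=p',q'.
\]
Subtracting gives $|\zeta|\le3d|\xi|$. For each $b'$ now take the other value of $b$. The two resulting images, and $U$, lie within $O_d(\eta|\xi|)$ of the respective points
\[
\zeta\pm(q-p)\xi/p',\qquad\zeta\pm(q-p)\xi/q',\qquad\zeta.
\]
Whatever the signs, these points are at least $|\xi|/d^2$ apart. This proves the claim.

The relation $y=w(x)$ reads $b/x+b'y=E$, which is symmetric in $(b,1/x)$ and $(b',y)$. Hence there are also two maps for which $(w^0)^{-1}U,(w^1)^{-1}U,V$ are pairwise disjoint.

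\textbf{Step 3.} The transfer matrix over $\ell+1$ consecutive sites factors as $wg$. Here $w=D(b')WD(b)$ contains the last two branching numbers, and $g$ depends only on the others. Since $F$ is unchanged by diagonal factors, $\PP(|F(g)|\ge T)\ge\theta$.

Cut $\Lambda$ into $N_0=\lfloor|\Lambda|/(35(\ell+1))\rfloor$ groups of $35(\ell+1)$ sites, and a remainder. The transfer matrix of a group is $w_{35}g_{35}\cdots w_1g_1=w_{35}\phi^+h\phi^-$, where
\[
\phi^+=g_{35}w_{34}\cdots g_{19}w_{18},\qquad h=g_{18},\qquad\phi^-=w_{17}g_{17}\cdots w_1g_1.
\]
Suppose that $|F(g_t)|\ge T$ for all $t$, and let $U_t,V_t$ be the arcs of $g_t$ from Step 1. For $t\le34$ select two values of $w_t$ by applying Step 2 to $V_t$ and $U_{t+1}$. Use the first form of Step 2 if $t\ge18$, and the second if $t\le17$. For $t\ge18$, the two values of $g_{t+1}w_t$ map $V_t$ to disjoint subsets of $V_{t+1}$. By induction, the $2^{17}$ selected values of $\phi^+$ give pairwise disjoint arcs $\phi^+V_{18}$. Likewise the $2^{17}$ arcs $(\phi^-)^{-1}U_{18}$ are pairwise disjoint.

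Enlarge the probability space by marking sites, independently for different $n$, so that
\[
\PP(n\text{ is marked},\,b_n=p_n)=\PP(n\text{ is marked},\,b_n=q_n)=\rho.
\]
Call a group \emph{active} if all $|F(g_t)|\ge T$ and, for each $t\le34$, both sites of $w_t$ are marked and $w_t$ takes a selected value. Groups are active independently, each with probability at least $\theta':=\theta^{35}(2\rho^2)^{34}$. By Chernoff's bound, the number $N$ of active groups is at least $\theta'N_0/2$ with probability at least $1-e^{-\theta'N_0/8}$.

Condition on the set of active groups, and on all branching numbers except those in $w_1,\dots,w_{34}$ of the active groups. These $w_t$ are then independent and uniform on their two selected values. Lemma \ref{pivot} applies with $R=\frac12\log T$ and gives the assertion for large $|\Lambda|/\ell$. Increasing $C$ covers the remaining cases.
\end{proof}

\begin{theorem}\label{away}
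For every $\eps>0$ there are $C,c>0$ such that, for all finite intervals $\Lambda$,
\[
\PP\big(|F_\Lambda(E)|\le e^{c|\Lambda|}\big)\le Ce^{-c|\Lambda|},\qquad E\in I_\eps.
\]
\end{theorem}

\begin{proof}
We apply Theorem \ref{boot} with $T=T_0$. If $E^2\ge dT_0$, take $\ell=2$, since $|F_{[n,n+1]}|=E^2/b_n$. Now let $\eps\le|E|\le\sqrt{dT_0}$. Call a product of consecutive $A_n$ \emph{admissible} if $b_n\in\{p_n,q_n\}$ throughout. It suffices to find an admissible product with $|F|\ge T_0$ on every interval of some length $\ell=\ell(d,\eps)$, for then $\theta=\rho^\ell$ works.

For fixed matrices $X,Y$, the function $f(b)=\|XD(b)Y\|_{\rm HS}^2$ has the form $\alpha_1/b+\alpha_2b+\alpha_3$, with $\alpha_1,\alpha_2\ge0$ and $|\alpha_3|\le2\sqrt{\alpha_1\alpha_2}$. Therefore
\[
\frac{f(p)+f(q)}2\ge\frac12\Big(1+\frac{p+q}{2\sqrt{pq}}\Big)f(\sqrt{pq}).
\]
Applying this at each site shows that the average of $\|M\|_{\rm HS}^2$ over admissible products grows exponentially with the length, at a rate depending only on $d$. So every long interval carries an admissible $M$ of large norm. Write $M=\|M\|vv'^\top+O(1)$ with unit vectors $v,v'$.

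Three admissible steps $x\mapsto(E-1/x)/b$ can take any point into $\R\setminus\{0\}$. Indeed, the first step can avoid $1/E$. The second then avoids $0$ and can avoid $1/E$. The third avoids $0$ and $\infty$. Three transposed steps $x\mapsto-E-b/x$ can do the same, because $0\mapsto\infty\mapsto-E$ and a point of $\R\setminus\{0\}$ can be kept there.

By compactness, there are admissible products $A',A''$ on the three sites on either side such that all components of $A'v$ and $A''^\top v'$ have modulus at least $c(d,\eps)>0$. If $\|M\|$ is large enough, then $|F(A'MA'')|\ge T_0$.
\end{proof}

Small energies are governed, as in \cite{DS,KV,MS}, by the sums
\[
S_k:=Y_0+\dots+Y_{k-1},\qquad Y_i:=\log(b_{2i}/b_{2i+1}).
\]

\begin{lemma}\label{det}
Let $k\in\N$, and put $R_k^\pm:=\max_{0\le i\le j\le k}\pm(S_j-S_i)$.

\textup{(i)} If $2E^2k^2e^{R_k^-}\le1$, then $|P_{[0,2k-1]}(E)|\ge\frac12b_0b_2\cdots b_{2k-2}$.

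\textup{(ii)} If $2E^2k^2e^{R_k^+}\le1$, then $|F_{[0,2k+1]}(E)|\ge E^2e^{-S_k}/(4b_{2k})$.
\end{lemma}

\begin{proof}
The eigenvalues of $J_{[m,m+2k-1]}$ are $\pm\lambda_i$, where the $\lambda_i$ are the singular values of the bidiagonal $k\times k$ matrix $B$ with diagonal $a_{m+2i}$ and subdiagonal $a_{m+2i+1}$. Thus
\[
\Sigma:=\sum_i\lambda_i^{-2}=\|B^{-1}\|_{\rm HS}^2=\sum_{0\le i\le j<k}\frac{b_{m+2i+1}b_{m+2i+3}\cdots b_{m+2j-1}}{b_{m+2i}b_{m+2i+2}\cdots b_{m+2j}}.
\]
As $b_n\ge1$, we get $\Sigma\le k^2e^{R_k^-}$ for $m=0$, and $\Sigma\le k^2e^{R_k^+}$ for $m=1$. If $E^2\Sigma\le\frac12$, then $|E|<\min\lambda_i$ and $\prod(\lambda_i^2-E^2)\ge\frac12(\det B)^2$. This proves (i).

In case (ii) the same bound gives $|P_{[1,2k]}(E)|\ge\frac12b_1b_3\cdots b_{2k-1}$. By interlacing, each of $J_{[0,2k]}$ and $J_{[1,2k+1]}$ has eigenvalues $0,\pm\lambda_i'$ with $\lambda_i'\ge\lambda_i$. So both characteristic polynomials have modulus at least $|EP_{[1,2k]}(E)|$ at $E$. Now use \eqref{Fdet}.
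\end{proof}

In the i.i.d.\ case $S_k$ is a non-degenerate symmetric random walk. Its time scale is described by Pruitt's function \cite{Pr},
\[
\gamma(H):=\EE\min(1,Y_0^2/H^2).
\]
This function is continuous and non-increasing, and tends to $0$. It satisfies $H^2\gamma(H)\ge\gamma(1)>0$ for $H\ge1$.

\begin{theorem}\label{near}
Let the $b_n$ be i.i.d. There are $C,c,H_0>0$ such that, for $H\ge H_0$, $|E|\ge e^{-20H}$ and all finite intervals $\Lambda$,
\[
\PP\big(|F_\Lambda(E)|\le e^{c\sqrt{\gamma(H)}|\Lambda|}\big)\le Ce^{-c\gamma(H)|\Lambda|}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{away} and the monotonicity of $\gamma$, it suffices to treat $|E|=e^{-20H}$ with $H$ large. Write $\gamma=\gamma(H)$ and $l=\lceil1/\gamma\rceil$. Let $\tilde S$ be the walk with steps $\max(-H,\min(Y_i,H))$.

The variable $\tilde S_l/H$ is symmetric. It has variance $s=l\gamma\in[1,2]$ and fourth moment at most $3s^2+s\le4s^2$. The Paley--Zygmund and Kolmogorov inequalities give
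\[
\PP(\tilde S_l\le-H/2)\ge\tfrac9{128},\qquad\PP\big(\max_{i\le l}|\tilde S_i|>8H\big)\le\tfrac1{32}.
\]
So with probability at least $1/32$ we have both $\tilde S_l\le-H/2$ and $\tilde S_j-\tilde S_i\le16H$ for all $i\le j\le l$. This event is decreasing in the $Y_i$. So is $\{\max_{i<l}Y_i\le H\}$, which has probability at least $(1-\gamma/2)^{2/\gamma}\ge1/4$. On the latter event the steps of $S$ do not exceed those of $\tilde S$. Harris's inequality yields
\[
\PP(S_l\le-H/2,\ R_l^+\le16H)\ge2^{-7}.
\]

Concatenate $84$ such stretches and put $k=84l$. With probability at least $2^{-588}\rho$ we have $S_k\le-42H$, $R_k^+\le32H$ and $b_{2k}\le d$. Since $k=O(H^2)$, Lemma \ref{det}(ii) applies for large $H$ and gives $|F_{[0,2k+1]}(E)|\ge e^{2H}/(4d)\ge e^H$. Apply Theorem \ref{boot} with $T=e^H$ and $\ell=2k+2\le340/\gamma$, and note that $H\gamma\ge\sqrt{\gamma(1)\gamma}$.
\end{proof}

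\section{Localization for Half-Line Jacobi Matrices}\label{s4}

We begin with a deterministic statement. Let $\psi$ be a real normalized eigenvector of a finite matrix $J_{\Lambda_0}$, with eigenvalue $E$. Extend $\psi$ by zero and put
\[
\kappa_i:=|a_i\psi(i)\psi(i+1)|.
\]
Let $\cZ_\Lambda\subset\R$ be the set of zeros of those entries of $M_\Lambda$ that do not vanish identically.

\begin{lemma}\label{stab}
Let $\Lambda=(j,k]\subset\Lambda_0$ and $n=|\Lambda|$. Suppose that $\kappa_j,\kappa_k\le\tau$.

\textup{(i)} If $\sigma>0$ and $\kappa_i\ge\sigma$ for $j<i<k$, then for all $E'\in\R$
\[
|F_\Lambda(E')|^{1/2}\le(1+n\tau/\sigma)\,e^{n|E'-E|/\sigma}.
\]

\textup{(ii)} One has $\dist(E,\cZ_\Lambda)\sum_{i\in\Lambda}\psi(i)^2\le6n\tau\big(1+|F_\Lambda(E)|^{1/2}\big)$.
\end{lemma}

\begin{proof}
If $u$ solves $Ju=E'u$ on $\Lambda$, then $\Omega_i:=a_i(\psi(i)u(i+1)-\psi(i+1)u(i))$ satisfies
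\begin{equation}\label{wr}
\Omega_i-\Omega_{i-1}=(E'-E)\psi(i)u(i),\qquad i\in\Lambda.
\end{equation}

(i) For $n=1$ we have $|F_\Lambda|=1$. For $n\ge2$, $\psi$ has no zero in $\Lambda$. Take $u(j)=0$ and $u(j+1)=\psi(j+1)$, and put $w=u/\psi$ on $\Lambda$. Then $|\Omega_j|=\kappa_j$. By \eqref{wr} and $\|\psi\|=1$,
\[
|w(i+1)-w(i)|=\frac{|\Omega_i|}{\kappa_i}\le\frac\tau\sigma+\frac{|E'-E|}\sigma\max_{j<l\le i}|w(l)|,\qquad j<i<k.
\]
Hence $|w(k)|\le(1+n\tau/\sigma)e^{n|E'-E|/\sigma}$. The same bound holds for $|\tilde w(j+1)|$, where $\tilde w$ is constructed in the same way from the right end. Since
\[
w(k)=\frac{\psi(j+1)}{\psi(k)}\frac{P_{(j,k-1]}(E')}{a_{j+1}\cdots a_{k-1}},\qquad
\tilde w(j+1)=\frac{\psi(k)}{\psi(j+1)}\frac{P_{(j+1,k]}(E')}{a_{j+1}\cdots a_{k-1}},
\]
their product is $-F_\Lambda(E')$.

(ii) Put $M=M_\Lambda(E)$, $x=\vec\psi_j$ and $y=\vec\psi_k=Mx$. Take $\vec u_j=x$, sum \eqref{wr} over $\Lambda$, and differentiate at $E'=E$. This gives
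\[
\sum_{i\in\Lambda}\psi(i)^2=y_2(\dot Mx)_1-y_1(\dot Mx)_2.
\]
The entries have degree at most $n$, so $\dist(E,\cZ_\Lambda)|\dot M_{il}|\le n|M_{il}|$. It therefore suffices to bound $\sum|t_{il}|$, where $t_{1l}=y_2M_{1l}x_l$ and $t_{2l}=y_1M_{2l}x_l$. From $y=Mx$ and $x=M^{-1}y$ we obtain
\begin{gather*}
t_{11}+t_{12}=t_{21}+t_{22}=y_1y_2,\qquad t_{22}-t_{12}=x_1x_2,\\
t_{12}t_{21}=F(M)x_1x_2y_1y_2.
\end{gather*}
Here $|x_1x_2|=\kappa_j$ and $|y_1y_2|=\kappa_k$. So one of $|t_{12}|,|t_{21}|$ is at most $\tau|F(M)|^{1/2}$, and $\sum|t_{il}|\le4\tau|F(M)|^{1/2}+6\tau$.
\end{proof}

Define the eigenfunction correlator
\[
Q(x,y;I):=\sup_{\Lambda_0\ni x,y}\ \sum_\psi|\psi(x)\psi(y)|\le1.
\]
The supremum is over finite intervals. The sum is over those members of a real orthonormal eigenbasis of $J_{\Lambda_0}$ whose eigenvalues lie in $I$.

\begin{theorem}\label{corr}
There is an absolute constant $A$ with the following property. Let $I=I_\eps$ with $\eps\ge0$, and let $0<\beta\le\alpha\le1$. Suppose that, for all $E\in I$ and all finite intervals $\Lambda$,
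\[
\PP\big(|F_\Lambda(E)|\le e^{\alpha|\Lambda|}\big)\le C_0e^{-\beta|\Lambda|}.
\]
Then, whenever $|x-y|\ge r_0:=A\beta^{-1}\log(2/\beta)$,
\[
\PP\big(Q(x,y;I)>e^{-\alpha|x-y|/400}\big)\le C_0e^{-\beta|x-y|/400}.
\]
\end{theorem}

\begin{proof}
The constant $A$ is taken large enough to absorb the polynomial factors below.

\textbf{Step 1.} Put
\[
\cB_\Lambda:=\{E\in I:|F_\Lambda(E)|\le e^{\alpha|\Lambda|}\},\qquad\cN_\Lambda:=(\cZ_\Lambda\cap I)\cup\partial I\cup\partial\cB_\Lambda.
\]
Both sets depend only on $\{b_i\}_{i\in\Lambda}$. The set $\cN_\Lambda\subset I$ has at most $8|\Lambda|$ points, and $\dist(E,\cN_\Lambda)\le\dist(E,\cZ_\Lambda)$ for $E\in I$.

Let $\cR_n(x)$ be the event that $\cB_\Lambda\cap\cN_{\Lambda'}\ne\emptyset$ for some disjoint intervals $\Lambda,\Lambda'\subset[x-2n,x+2n]$ with $|\Lambda|\ge n/3$. By independence,
\begin{equation}\label{res}
\PP(\cR_n(x))\le8(4n+1)^5C_0e^{-\beta n/3}.
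\end{equation}
The event $\cR_n(x)$ also occurs if two such intervals, both of length at least $n/3\ge2$, satisfy $\cB_\Lambda\cap\cB_{\Lambda'}\ne\emptyset$. Indeed, these sets are compact, and their smallest common point is a boundary point of one of them.

\textbf{Step 2.} Let $r=y-x\ge r_0/2$. Suppose that some $J_{\Lambda_0}$ has a normalized eigenvector $\psi$, with eigenvalue $E\in I$, such that $|\psi(x)|,|\psi(y)|\ge e^{-\alpha r/100}$. We claim that $\cR_n(x)\cap\cR_n(y)$ occurs for some $n\ge r/2$.

Let $m$ minimize $\kappa_i$ over $x\le i<y$, and put $\sigma=\kappa_m$. Let $j$ be the largest index below $x$ with $\kappa_j\le\sigma$, and let $k\ge y$ be the smallest index with $\kappa_k\le\sigma$. They exist because $\kappa$ vanishes at both ends of $\Lambda_0$. Then $\kappa_i\ge\sigma$ for $j<i<k$.

The intervals $(j,m]$ and $(m,k]$ contain $x$ and $y$, respectively. Call the longer one $\Lambda_1=(s,s+n]$ and the other $\Lambda_2$. Then $n\ge r/2$, and both intervals lie within distance $2n$ of $x$ and of $y$.

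Suppose first that $\sigma=0$. Lemma \ref{stab}(ii) gives $E\in\cN_{\Lambda_2}$. Also $M_{\Lambda_1}(E)$ maps a coordinate axis to a coordinate axis, so one of its entries vanishes. Thus $|F_{\Lambda_1}(E)|\le1$ and $E\in\cB_{\Lambda_1}$, as required.

Now let $\sigma>0$, and put $\tau:=18n^3e^{\alpha n/25}\sigma$. Apply Lemma \ref{stab} to $\Lambda_2$, with $\sigma$ as the bound at the ends. Part (i) gives $|F_{\Lambda_2}(E)|^{1/2}\le1+n$. Part (ii) then provides $E'\in\cN_{\Lambda_2}$ with
\[
|E'-E|\le6n(n+2)\sigma e^{\alpha r/50}\le\tau/n.
\]
There are two cases.

If $\kappa_i\le\tau$ for some $i\in[s+n/3,s+2n/3]$, apply Lemma \ref{stab}(i) to $(s,i]$ and to $(i,s+n]$. On both, $|F(E)|\le(1+n\tau/\sigma)^2\le e^{\alpha n/3}$. The claim follows from the last observation in Step 1.

Otherwise there is $\Lambda=(i,i']\subset\Lambda_1$ of length at least $n/3$, with $\kappa_i,\kappa_{i'}\le\tau$ and $\kappa_l>\tau$ for $i<l<i'$. Lemma \ref{stab}(i), with $\tau$ in place of $\sigma$, gives $|F_\Lambda(E')|\le e^2(1+n)^2\le e^{\alpha n/3}$. So $E'\in\cB_\Lambda\cap\cN_{\Lambda_2}$, and the claim follows.

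\textbf{Step 3.} Let $r=|x-y|\ge r_0$. By \eqref{res}, with probability at least $1-C_0e^{-\beta r/400}$ none of the events $\cR_n(x),\cR_n(y)$ with $n\ge r/4$ occurs. Assume this, and fix $\Lambda_0$. We count centers of localization, as in \cite{dR}.

Each normalized eigenvector has a site $z$ with $|\psi(z)|\ge\frac12(1+|z-x|)^{-1}$. By Parseval's identity, a given $z$ serves at most $4(1+|z-x|)^2$ eigenvectors. Put $r'=\max(|z-x|,|z-y|)\ge r/2$, so that $|\psi(z)|\ge e^{-\alpha r'/100}$. If the eigenvalue is in $I$, apply Step 2 to $z$ and the farther of $x,y$. This gives $|\psi(x)\psi(y)|\le e^{-\alpha r'/100}$. Each value of $r'$ comes from at most two sites $z$, so
\[
Q(x,y;I)\le\sum_{r'\ge r/2}8(1+r')^2e^{-\alpha r'/100}\le e^{-\alpha r/400}.\qedhere
\]
\end{proof}

Let $\mu^N$ be the spectral measure of $J_N$ and $\delta_N$. Let $\varphi_n^N(E)$ be the solution of $Ju=Eu$ with $\varphi_{N-1}^N=0$ and $\varphi_N^N=1$. We omit the superscript when $N=0$. The vector $\delta_N$ is cyclic, and
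\[
\langle\delta_n,g(J_N)\delta_m\rangle=\int g\,\varphi_m^N\varphi_n^N\,d\mu^N.
\]
By essential self-adjointness, $J_{[N,k]}\to J_N$ in the strong resolvent sense. Testing against continuous $g$ with compact support in $\{|E|>\eps\}$ gives, almost surely,
\begin{equation}\label{tv}
\int_{|E|>\eps}|\varphi_m^N\varphi_n^N|\,d\mu^N\le Q(m,n;I_\eps)\qquad\text{for all }\eps>0\text{ and }m,n\ge N.
\end{equation}

\begin{theorem}\label{pp}
For every $\eps>0$ there are $C,c>0$ with $\EE Q(m,n;I_\eps)\le Ce^{-c|m-n|}$. Almost surely, every $J_N$ has pure point spectrum, and its eigenvectors with nonzero eigenvalue decay exponentially.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{away} and \ref{corr}, since $Q\le1$. By \eqref{tv}, almost surely
\[
\int_{|E|>\eps}\sum_ne^{cn/2}|\varphi_n^N(E)|\,d\mu^N(E)<\infty.
\]
Let $\eps\to0$ along a sequence. For $\mu^N$-almost every $E\ne0$, the sequence $\varphi^N(E)$ decays exponentially, and so is an eigenvector. There are only countably many eigenvalues, so $\mu^N$ is pure point. Each eigenvalue is an atom of $\mu^N$, so the decay holds at every nonzero eigenvalue.
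\end{proof}

We now remove the energy cutoff. Energies near $0$ are poorly localized, but the random walk $S_k$ almost surely gives them very little spectral weight.

\begin{theorem}\label{crit}
Let the $b_n$ be i.i.d. Almost surely, $0$ is not an eigenvalue of $J_0$, and for all $m$ and $\delta>0$
\begin{equation}\label{up}
\int|\varphi_m\varphi_n|\,d\mu\le\exp(-n^{1/2-\delta})\quad\text{for large }n.
\end{equation}
If $\EE\log^2b_0<\infty$, then almost surely, for all $\delta>0$,
\begin{equation}\label{low}
\sup_t|\langle\delta_n,e^{-itJ_0}\delta_0\rangle|\ge\exp(-n^{1/2+\delta})\quad\text{for large }n.
\end{equation}
\end{theorem}

\begin{proof}
Fix $m$ and $\delta\in(0,1/10)$. It suffices to prove both bounds with $3\delta$ in place of $\delta$. Let $s$ run through the large powers of $2$. Choose $H$ with $\gamma(H)=s^{\delta-1}$, so that $H\ge cs^{(1-\delta)/2}$. Put $\eps=e^{-20H}$ and $l=\lfloor s^{1-2\delta}\rfloor$.

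\textbf{Step 1.} By Theorem \ref{near}, Theorem \ref{corr} applies with $\alpha=cs^{(\delta-1)/2}$, $\beta=cs^{\delta-1}$, and $C_0$ independent of $s$. By the Borel--Cantelli lemma, almost surely, for large $s$,
\begin{equation}\label{outer}
Q(m,n;I_\eps)\le e^{-\sqrt s},\qquad s\le n<2s.
\end{equation}

\textbf{Step 2.} Let $\tau_r$ be the $r$-th weak ascending ladder time of $S$, so that $\tau_1=\min\{k\ge1:S_k\ge0\}$. The Sparre Andersen identity \cite[Section XII.7]{Fe} and the symmetry of $S$ give, for $0<z<1$,
\[
1-\EE z^{\tau_1}=\exp\Big(-\sum_{k\ge1}\frac{z^k}k\PP(S_k\ge0)\Big)\le\sqrt{1-z}.
\]
Hence $1-\EE z^{\tau_r}\le r\sqrt{1-z}$. Taking $z=1-1/l$ yields $\PP(\tau_r>l)\le2r/\sqrt l$. For $r=\lfloor s^{1/2-2\delta}\rfloor$ this is $O(s^{-\delta})$. The ladder heights are i.i.d., nonnegative and not almost surely zero, so almost surely $S_{\tau_r}\ge cr$ for large $r$.

Next, discarding steps with $|Y_i|>H$ and using Kolmogorov's inequality, we get $\PP(\max_{k\le l}|S_k|>H)\le l\gamma(H)\le s^{-\delta}$. Thus almost surely, for large $s$,
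\[
\max_{k\le l}S_k\ge cs^{1/2-2\delta},\qquad\max_{k\le l}|S_k|\le H.
\]
In particular $|\varphi_{2k}(0)|=e^{S_k/2}$ is unbounded, so $0$ is not an eigenvalue.

For $|E|\le\eps$ and $k\le l$, Lemma \ref{det}(i) applies and gives
\[
|\varphi_{2k}(E)|=\frac{|P_{[0,2k-1]}(E)|}{a_0\cdots a_{2k-1}}\ge\tfrac12e^{S_k/2}.
\]
Since $\int\varphi_{2k}^2\,d\mu=1$, it follows that $\mu([-\eps,\eps])\le4\exp(-cs^{1/2-2\delta})$. By the Cauchy--Schwarz inequality,
\[
\int_{|E|\le\eps}|\varphi_m\varphi_n|\,d\mu\le\mu([-\eps,\eps])^{1/2}\max_{|E|\le1}|\varphi_m(E)|.
\]
Together with \eqref{tv} and \eqref{outer}, this proves \eqref{up}.

\textbf{Step 3.} Assume $\EE\log^2b_0<\infty$. Put $h=n^{1/2+\delta}$ and $\eta=e^{-2h}$. We have $\log\|M_\Lambda(0)\|=\frac12|\sum_{k\in\Lambda}(-1)^k\log b_k|$. By the law of the iterated logarithm for $S$ and the bound $\log b_k=o(\sqrt k)$, almost surely for large $n$ we have $\|M_\Lambda(0)\|\le e^h$ for all $\Lambda\subset[0,n]$. In particular $a_n\le e^h$. Since $\|A_k(i\eta)-A_k(0)\|\le\eta$, expanding the product gives
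\[
\|M_{[0,n]}(i\eta)\|\le e^h(1+\eta e^h)^{n+1}\le2e^h.
\]

Let $G=(J_0-i\eta)^{-1}\delta_0$. Then $\vec G_n=M_{[0,n]}(i\eta)(G(0),-1)^\top$, so $|\vec G_n|\ge\frac12e^{-h}$. On $[n+1,\infty)$ we have $G=-a_nG(n)(J_{n+1}-i\eta)^{-1}\delta_{n+1}$. Hence $|G(n+1)|\le a_n|G(n)|/\eta$ and $|\vec G_n|\le2e^{3h}|G(n)|$. Finally, $G=i\int_0^\infty e^{-\eta t}e^{-itJ_0}\delta_0\,dt$, so
\[
\sup_t|\langle\delta_n,e^{-itJ_0}\delta_0\rangle|\ge\eta|G(n)|\ge\tfrac14e^{-6h}.\qedhere
\]
\end{proof}

For i.i.d.\ $b_n$ with $\EE\log b_0<\infty$, the Lyapunov exponent is
\begin{equation}\label{lyap}
L(E):=\lim_{n\to\infty}\tfrac1n\EE\log\|M_{[0,n)}(E)\|.
\end{equation}
It is positive for $E\ne0$, by Theorem \ref{away}.

\begin{theorem}\label{rate}
Let the $b_n$ be i.i.d.\ with $\EE\log b_0<\infty$. Almost surely, every eigenvector $\psi$ of $J_0$ with eigenvalue $E\ne0$ satisfies $\frac1n\log|\vec\psi_n|\to-L(E)$.
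\end{theorem}

\begin{proof}
Fix $E_*\ne0$ and $\eps>0$, and put $L_*=L(E_*)$. A finite set of directions invariant under all values of $A_0(E_*)$ is invariant under $D(p_0/q_0)$, and so lies in $\{0,\infty\}$. It is empty, since $0\mapsto\infty\mapsto E_*/b_0$. For strongly irreducible i.i.d.\ $\SL(2,\R)$ matrices with integrable $\log\|A_0\|$, one has $\frac1\ell\EE\log|M_{[0,\ell)}v|\to L_*$ uniformly in unit vectors $v$ \cite[Part A, Corollary III.3.4]{BL}.

Put $B_i=M_{[i\ell,(i+1)\ell)}$. By dominated convergence, we can choose $\ell$, a bounded open interval $U\ni E_*$, and $T$ such that $X_i:=\sup_U\log\|B_i\|$ satisfies
\begin{gather*}
\EE X_0<(L_*+\eps)\ell,\qquad\EE[X_0;X_0>T]<\eps\ell,\\
\EE\log|B_0(E)v|>(L_*-\eps)\ell\qquad(E\in U,\ |v|=1).
\end{gather*}
In particular $|L-L_*|\le\eps$ on $U$.

For rational $\delta\in(0,1/4)$ put $r=\lfloor\delta n\rfloor$, $M^-=B_{n-1}\cdots B_{n-r}$ and $M^+=B_{n+r-1}\cdots B_n$. By the strong law of large numbers, almost surely, for large $n$,
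\[
\sup_U\|M^\pm\|\le e^{(L_*+\eps)r\ell},\qquad\sup_U\|\partial_E(M^+M^-)\|\le e^{Cr},
\]
with $C$ independent of $\delta$, and $\sum_{n-r\le i<n+r}X_i\mathbf 1_{X_i>T}\le2\eps r\ell$.

For a fixed energy in $U$ and a fixed unit vector $v$, write $\log|M^+M^-v|$ as a sum of $2r$ increments, the $i$-th bounded in modulus by $X_i$. After multiplication by $\mathbf 1_{X_i\le T}$, the increments have conditional means at least $(L_*-2\eps)\ell$. By Azuma's inequality, the truncated sum is at least $2(L_*-3\eps)r\ell$ outside an event of probability $e^{-cr}$. The $O(n)$ eigenvalues of $J_{[0,n\ell/2]}$ are independent of $M^\pm$. So almost surely, for large $n$, each such eigenvalue $E'\in U$ satisfies
\[
\|M^+M^-(E')\|\ge e^{2(L_*-4\eps)r\ell}.
\]

Let $\psi$ be an eigenvector of $J_0$ with eigenvalue $E\in U\setminus\{0\}$. It decays exponentially, and $\log a_n=o(n)$. Truncating $\psi$ shows that $|E-E'|\le e^{-c_\psi n}$ for one of these $E'$, with $c_\psi>0$. If $C\delta<c_\psi$, then $\|M^+M^-(E)\|\ge\frac12e^{2(L_*-4\eps)r\ell}$ for large $n$.

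For unit vectors $v$ one has $|(M^-)^\top v^\perp|=|(M^-)^{-1}v|$, and hence
\[
\|M^+M^-\|\le\|M^-\|\,|M^+v|+\|M^+\|\,|(M^-)^{-1}v|.
\]
With $h(n)=|\vec\psi_{n\ell-1}|$ we conclude that, for some $n_0$,
\[
h(n)\le e^{-(L_*-10\eps)r\ell}\max\{h(n-r),h(n+r)\},\qquad n\ge n_0.
\]
If $L_*>10\eps$, iterate this inequality. As $h$ is positive and bounded, the iteration must reach $[0,n_0)$, and by then it has travelled a distance of at least $n-n_0$. Hence $h(n)\le C_\psi e^{-(L_*-10\eps)n\ell}$. This bound is trivial if $L_*\le10\eps$. In the other direction, for large $n$,
\[
h(n)\ge h(0)\exp\Big(-\sum_{i<n}X_i\Big)\ge h(0)e^{-(L_*+\eps)n\ell}.
\]

Since $\log\|A_n\|=o(n)$, all limit points of $\frac1n\log|\vec\psi_n|$ lie within $11\eps$ of $-L(E)$. Cover $\R\setminus\{0\}$ by countably many intervals $U$, and let $\eps\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{nonstat}]
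By Theorem \ref{dec}, $\Delta$ is almost surely essentially self-adjoint, and for bounded Borel $g$
\[
\|\chi_ng(\Delta)\chi_m\|\le\max_{N\le\min(m,n)}|\langle\delta_n,g(J_N)\delta_m\rangle|.
\]
So (ii) follows from \eqref{tv} and Theorem \ref{pp}, used with $\eps/2$.

The eigenvectors $\psi$ of the copies of $J_N$ give an orthonormal eigenbasis $f=\sum_n\psi(n)e_n$ of $\ell^2(\Gamma)$, with $\|\chi_nf\|=|\psi(n)|$. Theorem \ref{pp} now yields Theorem \ref{nonstat}.

In the i.i.d.\ case, shift invariance shows that Theorems \ref{crit} and \ref{rate} hold almost surely for all $J_N$ simultaneously. Thus $0$ is not an eigenvalue, which completes (i). The bounds \eqref{up} and \eqref{low} give (iii) and (iv). If $\EE\log b_0<\infty$, then (v) follows from Theorem \ref{rate}, \eqref{sup} and the strong law. If $\EE\log b_0=\infty$, it follows from \eqref{sup}, the strong law and $|\psi|\le1$.
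\end{proof}

\section{The Anderson Model on the Line}\label{s5}

\begin{proof}[Proof of Theorem \ref{anderson}]
The proofs of Lemma \ref{stab} and Theorem \ref{corr} use neither the half-line nor the vanishing of the diagonal. They apply to $\mathcal H$ with $a_n=1$ and $A_n=\Theta(t_n)W_0$, where
\[
t_n=E-v_n,\qquad\Theta(t)=\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad W_0=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
It suffices to verify the hypothesis of Theorem \ref{corr} for $I=\R$. The bound in expectation then follows as in \eqref{tv}. Pure point spectrum follows from the RAGE theorem, and exponential decay from taking $g=\mathbf 1_{\{E\}}$.

Fix $E$, and condition on the unordered pairs $\{v_n,v_n'\}$. Then the $t_n$ are independent, each uniform on two values. Call $n$ \emph{free} if these values differ by an amount in $[\rho,1/\rho]$. Below, $\eta$ is small, and all constants depend only on $\rho$. We repeat the three steps of Theorem \ref{boot} on a run of free sites.

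\textbf{Step 1.} Let $P_k$ be the characteristic polynomial of the first $k$ sites of the run, evaluated at $E$. Let $s_k=\EE P_k^2$, and let $d_k\le s_ks_{k-1}$ be the determinant of the second moment matrix of $(P_k,P_{k-1})$. The recursion for $P_k$ gives $d_{k+1}=d_k+\operatorname{Var}(t_{k+1})s_k^2$. Thus $d_1\ge\rho^2/4$ and
\[
d_{k+2}\ge d_k+\tfrac12\rho^2s_ks_{k+1}\ge(1+\tfrac12\rho^2)d_k.
\]
So some initial segment $\Lambda$ of bounded length admits values with $|P_\Lambda|\ge2/\eta$. For these values, $g=W_0M_\Lambda$ satisfies $(g(x)-\xi)(x-\zeta)=-P_\Lambda^{-2}$ with some $\xi,\zeta\in\R$. Hence $g$ has type $(U,V,1)$, where $U=[\zeta-\eta,\zeta+\eta]$ and $V=[\xi-\eta,\xi+\eta]$.

\textbf{Step 2.} Take such $U,V$ with arbitrary $\xi,\zeta$. Two adjacent free sites, with values $x_0,x_1$ and $y_0,y_1$, give four maps $w=\Theta(y_j)W_0\Theta(x_i)$. The images of $V$ are $Z_{ij}=y_j-1/(V+x_i)$. We seek two images that are disjoint from each other and from $U$. As $Z_{0j}\cap Z_{1j}=\emptyset$, we may assume that for each $j$ one of these two meets $U$.

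Label the $x_i$ so that $|\xi+x_1|\ge\rho/2$. Then $Z_{10}$ and $Z_{11}$ have diameter $O(\eta)$, and differ by the translation $y_1-y_0$. So they are disjoint, and at most one meets $U$. If neither does, use them.

Otherwise, after relabelling the $y_j$, both $Z_{10}$ and $Z_{01}$ meet $U$. Then $y_0,y_1=\zeta+O(1)$. So $1/(V+x_0)$ contains a point of size $O(1)$, and therefore has diameter $O(\eta)$. It follows that $Z_{11}$ and $Z_{00}$ lie within $O(\eta)$ of $\zeta+(y_1-y_0)$ and $\zeta-(y_1-y_0)$, respectively, and we use them.

The version for inverse images follows by symmetry, since $y=w(x)$ reads $(x_i+x)(y_j-y)=1$.

\textbf{Step 3.} A run of $\ell_0=\ell_0(\rho)$ free sites has room for a product $g_{35}w_{34}\cdots w_1g_1$, with each $g_t$ as in Step 1 and two selected values of each $w_t$ as in Step 2. Cut a given interval into groups of $\ell_0$ sites. Call a group active if all its sites are free and its values realize such a selected product. This happens independently for different groups, with unconditional probability at least $(\rho/2)^{\ell_0}$. Conditioning as in Step 3 of Theorem \ref{boot} and applying Lemma \ref{pivot} with $R=1$, we obtain
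\[
\PP\big(|F_\Lambda(E)|\le e^{c|\Lambda|}\big)\le Ce^{-c|\Lambda|}
\]
for all finite intervals $\Lambda$ and all $E\in\R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} P.~Bougerol, J.~Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem{BS} J.~Bourgain, W.~Schlag, \emph{Anderson localization for Schr\"odinger operators on $\Z$ with strongly mixing potentials}, Comm. Math. Phys. \textbf{215} (2000).
\bibitem{Br} J.~Breuer, \emph{Singular continuous spectrum for the Laplacian on certain sparse trees}, Comm. Math. Phys. \textbf{269} (2007).
\bibitem{BDF} V.~Bucaj, D.~Damanik, J.~Fillman, V.~Gerbuz, T.~VandenBoom, F.~Wang, Z.~Zhang, \emph{Localization for the one-dimensional Anderson model via positivity and large deviations for the Lyapunov exponent}, Trans. Amer. Math. Soc. \textbf{372} (2019).
\bibitem{CKM} R.~Carmona, A.~Klein, F.~Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. \textbf{108} (1987).
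\bibitem{DFS} D.~Damanik, J.~Fillman, S.~Sukhtaiev, \emph{Localization for Anderson models on metric and discrete tree graphs}, Math. Ann. \textbf{376} (2020); arXiv:1902.07290.
\bibitem{DS} D.~Damanik, S.~Sukhtaiev, \emph{Anderson localization for radial tree graphs with random branching numbers}, J. Funct. Anal. \textbf{277} (2019); arXiv:1803.06037.
\bibitem{dR} R.~del Rio, S.~Jitomirskaya, Y.~Last, B.~Simon, \emph{Operators with singular continuous spectrum, IV}, J. Anal. Math. \textbf{69} (1996).
\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{GZ} L.~Ge, X.~Zhao, \emph{Exponential dynamical localization in expectation for the one dimensional Anderson model}, J. Spectr. Theory \textbf{10} (2020).
\bibitem{GK} A.~Gorodetski, V.~Kleptsyn, \emph{Non-stationary Anderson localization}, arXiv:2403.15970.
\bibitem{Go} S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunisian J. Math. \textbf{4} (2022).
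\bibitem{HP} P.~Hislop, O.~Post, \emph{Anderson localization for radial tree-like random quantum graphs}, arXiv:math-ph/0611022.
\bibitem{Hu} O.~Hurtado, \emph{Localization for heavy-tailed Anderson models}, arXiv:2505.09079.
\bibitem{JZ} S.~Jitomirskaya, X.~Zhu, \emph{Large deviations of the Lyapunov exponent and localization for the 1D Anderson model}, Comm. Math. Phys. \textbf{370} (2019).
\bibitem{KV} M.~Kotowski, B.~Vir\'ag, \emph{Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups}, Comm. Math. Phys. \textbf{352} (2017).
\bibitem{MS} D.~Markovi\'c, H.~Schulz-Baldes, \emph{Logarithmic transport at topological phase transitions of one-dimensional chiral quantum systems}, arXiv:2609.28688.
\bibitem{PS} L.~Pastur, M.~Shamis, \emph{Spectral theory of one-dimensional Schr\"odinger operators with Markov, hidden Markov, and unbounded i.i.d.\ potentials}, arXiv:2612.35773.
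\bibitem{Pe} A.~P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.
\bibitem{Pr} W.~Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981).
\bibitem{Ra} N.~Rangamani, \emph{Singular-unbounded random Jacobi matrices}, J. Math. Phys. \textbf{60} (2019).
\end{thebibliography}

\end{document}
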